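# A short proof of the switching graph theorem for rank-maximal matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosal, Nasre and Nimbhorkar showed that all rank-maximal matchings of an instance arise from any one of them by switching along zero-weight paths and cycles of a directed graph, and they characterized these paths and cycles. We give a short, self-contained proof. The edge-deletion rules that define the graph say exactly that one inequality is strict. Summing this inequality over a matching identifies the rank-maximal matchings. Summing its equality case over the phases shows that the switching weights are potential differences.

## 1. Previous work and what is new

Irving, Kavitha, Mehlhorn, Michail and Paluch [4] compute a rank-maximal matching by alternately augmenting a matching and deleting edges. Ghosal, Nasre and Nimbhorkar [2] built a *switching graph* from the surviving edges, following the construction of McDermid and Irving [7] for popular matchings. Their main result is that this graph encodes all rank-maximal matchings. It consists of their Theorem 1 and Lemmas 2–4, all of which are contained in Theorem 1 below. (Numbering and comparisons refer to the arXiv version of [2].)

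I know of no earlier proof other than theirs. It imports the invariants established in [4] and adds three separate arguments:

- a summation by parts and a contradiction with maximality, showing that zero-weight switches preserve the signature;
- an induction over ranks on the parity of subpaths, showing that cycles have weight zero, with a similar argument indicated for paths;
- a case analysis of arc directions, describing the components.

**What is new** is the proof. We read both deletion rules as a single tightness condition, (1) below. The imported invariants and the first argument are then replaced by one chain of inequalities, (3). The induction and the case analysis are replaced by one subtraction, (4). We also obtain a formula for the weight of every path. No result of [2] or [4] is assumed in the proof, and neither is linear programming duality. The correctness of the algorithm of [4] comes out along the way.

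**Credit.** Lemma 2 is a classical part of the Dulmage–Mendelsohn decomposition [1], proved here for completeness. Proposition 3 is a complementary slackness statement, and its "only if" half is essentially in [4]. Weighted matching and duality have been used to compute rank-maximal and related matchings by Michail [8] and by Huang, Kavitha, Mehlhorn and Michail [3]. Kanaya and Takazawa [6] relate structural and dual characterizations of popular matchings. The point here is to write down a dual solution whose tight edges are *exactly* the surviving edges, and which also gives a potential for the switching weights.

## 2. The theorem

Let $G$ be a bipartite graph on $V=A\cup P$, with applicants $A$ and posts $P$. Each edge has a rank in $\{1,\dots,r\}$, and ties are allowed. The *signature* of a matching lists its numbers of edges of rank $1,2,\dots$. A matching is *rank-maximal* if its signature is lexicographically largest. We write $M(v)$ for the partner of $v$ in a matching $M$, and call $v$ *free* if it has none.

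As in [2], give each applicant a private last-resort post of rank $R=r+1$, and regard these posts as part of $G$. The rank-maximal matchings of the old and new instances correspond bijectively. Every rank-maximal matching now covers $A$.

Given a maximum matching of a bipartite graph, a vertex is *even* (respectively *odd*) if an alternating path of even (respectively odd) length leads to it from a free vertex. It is *unreachable* if it is neither. In particular, free vertices are even.

**The reduced graph** [4]. Start with $M_0=\emptyset$. In phase $i=1,\dots,R$, do the following.

1. Let $H_i$ be the graph on $V$ formed by the undeleted edges of rank at most $i$. Augment $M_{i-1}$ to a maximum matching $M_i$ of $H_i$. Classify the vertices with respect to $H_i$ and $M_i$.
2. Delete every edge of $H_i$ that joins an odd vertex to an odd or unreachable vertex. Delete every remaining edge of rank greater than $i$ that has an odd or unreachable end.

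By Lemma 2 below, phase $i$ deletes no edge of $M_i$, so the procedure is well defined. Fix any run of it. Let $G'$ consist of the edges that are never deleted, and let $Z$ be the set of vertices that are even in every phase.

**The switching graph** [2]. Let $M$ be any rank-maximal matching. The digraph $G_M$ has vertex set $P$. For each $ap\in M$ and each $aq\in G'$ with $q\ne p$, it has an arc $p\to q$ of weight
$$w(p,q)=\operatorname{rank}(aq)-\operatorname{rank}(ap).$$
Paths and cycles in $G_M$ are directed and simple. Components are those of the underlying undirected graph.

A *sink* is a post in $Z$ with no outgoing arc. A *switching path* is a path of weight zero that ends at a sink. A *switching cycle* is a cycle of weight zero. To *apply* a path or cycle to $M$, move the applicant $M(p)$ to $q$ for each of its arcs $p\to q$.

**Theorem 1** (Ghosal, Nasre and Nimbhorkar). *Let $M$ be any rank-maximal matching.*

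*(a) Every cycle of $G_M$ has weight zero. A path from a post $p$ to a sink has weight zero if and only if $p\in Z$.*

*(b) The sinks are exactly the posts that are free in $M$.*

*(c) The rank-maximal matchings are exactly the results of applying to $M$ a family of vertex-disjoint switching paths and switching cycles.*

*(d) A post is even in phase $R$ if its component contains a sink. Otherwise it is unreachable in phase $R$.*

## 3. Proof

Give even, unreachable and odd vertices the *values* $0$, $\tfrac12$ and $1$, respectively.

**Lemma 2.** *Let $K$ be a maximum matching of a bipartite graph on $A\cup P$. No vertex is both even and odd. The values at the ends of an edge sum to at least $1$, and to exactly $1$ if the edge is in $K$.*

*Proof.* Direct the edges of $K$ from $P$ to $A$, and all other edges from $A$ to $P$. Let $X$ be the set of vertices reachable from a free applicant. Let $Y$ be the set of vertices from which a free post is reachable. These sets are disjoint, because there is no augmenting path. The even vertices form $(X\cap A)\cup(Y\cap P)$, and the odd vertices form $(X\cap P)\cup(Y\cap A)$.

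An edge $ap\in K$ is the only arc entering $a$ and the only arc leaving $p$. So its ends lie both in $X$, both in $Y$, or both outside $X\cup Y$, and their values sum to $1$.

For an edge $ap\notin K$, we have that $a\in X$ implies $p\in X$, and $p\in Y$ implies $a\in Y$. So if one end is even, the other is odd. If neither end is even, both values are at least $\tfrac12$. ∎

### Deletion as strict inequality

Let $y_i(v)$ be the value of $v$ in phase $i$. Put $c_i(e)=1$ if $\operatorname{rank}(e)\le i$, and $c_i(e)=0$ otherwise. Every edge $ap$ that is undeleted at the start of phase $i$ satisfies

$$y_i(a)+y_i(p)\ \ge\ c_i(ap),\quad\text{with equality if and only if $ap$ survives phase $i$.}\tag{1}$$

Indeed, for rank at most $i$ the inequality is Lemma 2, and it is strict exactly for odd–odd and odd–unreachable edges. For larger rank the right side is $0$, and equality means that both ends are even.

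Form the vectors $y=(y_1,\dots,y_R)$ and $c=(c_1,\dots,c_R)$, and let $\preceq$ be the lexicographic order on $\mathbb R^R$. An edge deleted in phase $i$ has equality in (1) in all earlier phases, and strict inequality in phase $i$. Hence every edge $ap$ of $G$ satisfies

$$c(ap)\ \preceq\ y(a)+y(p),\quad\text{with equality if and only if } ap\in G'.\tag{2}$$

Also $0\preceq y(v)$, with equality if and only if $v\in Z$.

**Proposition 3.** *A matching $N$ of $G$ is rank-maximal if and only if $N\subseteq G'$ and all its free vertices lie in $Z$. The matching $M_R$ is rank-maximal.*

*Proof.* The vector $\sum_{e\in N}c(e)$ lists the partial sums of the signature of $N$. So $N$ is rank-maximal exactly when this vector is lexicographically largest. Lexicographic inequalities can be added, and the sum is strict if any summand is strict. Therefore

$$\sum_{e\in N}c(e)\ \preceq\ \sum_{v\text{ covered by }N}y(v)\ \preceq\ \sum_{v\in V}y(v),\tag{3}$$

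with equality throughout if and only if $N$ satisfies the two stated conditions.

The right side of (3) does not depend on $N$, so it remains to check that $M_R$ satisfies the conditions. Its edges survive phase $R$, so $M_R\subseteq G'$. Augmenting never uncovers a vertex, so a vertex free in $M_R$ is free in every $M_i$, and hence lies in $Z$. ∎

### Proof of Theorem 1

**(a)** Let $p\to q$ be an arc and let $a=M(p)$. Both $ap$ and $aq$ lie in $G'$. Subtracting their equations (2) gives

$$y(p)-y(q)=c(ap)-c(aq).\tag{4}$$

Put $\pi(v)=y_1(v)+\dots+y_R(v)$, which is zero exactly on $Z$. The coordinates of $c(e)$ sum to $R+1-\operatorname{rank}(e)$. Summing the coordinates of (4) therefore gives
$$w(p,q)=\pi(p)-\pi(q).$$
Weights telescope. Every cycle has weight zero, and every path from $p$ to a sink has weight $\pi(p)$. This proves (a).

For (b) and (c) we use the usual decomposition of the difference of two matchings. Let $N\subseteq G'$ be a matching that covers $A$. Let $D_N$ consist of the arcs $M(a)\to N(a)$ of $G_M$, for all $a$ with $M(a)\ne N(a)$. All in-degrees and out-degrees in $D_N$ are at most one. So $D_N$ is a family of vertex-disjoint paths and cycles, and applying it to $M$ gives $N$. Its paths start exactly at the posts covered by $M$ but not by $N$, and they end at posts that are free in $M$.

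**(b)** A post free in $M$ has no outgoing arc, and it lies in $Z$ by Proposition 3. So it is a sink. For the converse we show:

> (∗) Every post $p$ that is even in phase $R$ has a path in $G_M$, possibly of length zero, to a post free in $M$.

Take an even alternating path in $H_R$ from a vertex free in $M_R$ to $p$. Each of its edges joins an even vertex to an odd one, and so lies in $G'$. Flipping $M_R$ along this path gives a matching $N\subseteq G'$ that covers $A$ and leaves $p$ free. Either $p$ is also free in $M$, or a path of $D_N$ starts at $p$. This proves (∗).

A sink is even in phase $R$ and has no outgoing arc, so by (∗) it is free in $M$.

**(c)** Let $N$ be rank-maximal. By Proposition 3, $D_N$ is defined and its paths start in $Z$. By (a) and (b), it consists of switching paths and switching cycles.

Conversely, applying vertex-disjoint switching paths and cycles to $M$ gives a matching, because sinks are free. This matching lies in $G'$. Its only newly free vertices are first posts of the paths, and these lie in $Z$ by (a). It is rank-maximal by Proposition 3.

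**(d)** Since $c_R=1$ on every edge, the last coordinate of (4) shows that $y_R$ is constant on each component. So in a component with a sink, every post is even in phase $R$. In any other component no post is even, by (∗) and (b). Finally, no post is odd in phase $R$: an odd alternating path to a post would start at a free applicant, and $M_R$ covers $A$. ∎

## 4. The other results of [2]

For completeness, we derive the remaining results of [2] with the same bounds. Assume that $G$ has $n$ vertices, none isolated, and $m$ edges. This section uses three external results.

- The procedure of Section 2 runs in $O(\min(n+r,r\sqrt n)\,m)$ time [4].
- Counting perfect matchings in bipartite graphs has a fully polynomial randomized approximation scheme (FPRAS) [5].
- Counting perfect matchings in bipartite graphs exactly is #P-complete [9].

Form $G_M^+$ from $G_M$ by adding a vertex $s$, with zero-weight arcs from $s$ to every post in $Z$ and from every sink to $s$. By Theorem 1(a), the cycles of $G_M^+$ are the switching cycles together with the switching paths closed up through $s$.

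**Rank-maximal pairs.** By Theorem 1(c), an edge $ap\notin M$ lies in some rank-maximal matching if and only if $ap\in G'$ and the arc $M(a)\to p$ lies on a cycle of $G_M^+$. One computation of strongly connected components finds all these edges. The total time is $O(\min(n+r,r\sqrt n)\,m)$.

**Popularity.** A matching $N$ is *more popular* than $M$ if more applicants prefer $N$ to $M$ than prefer $M$ to $N$. Replace each weight in $G_M^+$ by its sign. The new weight of a cycle is the number of applicants who lose by the corresponding switch, minus the number who gain. These weights add over disjoint switches. By Theorem 1(c), some rank-maximal matching is more popular than $M$ if and only if there is a negative cycle. The Bellman–Ford algorithm decides this in $O(nm)$ time, and yields such a matching if one exists.

**Approximate counting.** Add to $G'$ a set of $k=|P|-|A|$ new applicants, each adjacent to all of $Z\cap P$. By Proposition 3, every perfect matching of this graph restricts to a rank-maximal matching of $G$, and every rank-maximal matching has exactly $k!$ extensions. So [5] gives an FPRAS for counting rank-maximal matchings.

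**Exact counting.** This problem is in #P, and it is #P-hard even without ties. The reduction is essentially that of [2] and does not use Theorem 1.

Let $B$ be a bipartite graph with sides $S$ and $\{q_1,\dots,q_t\}$. We may assume that $B$ has a perfect matching. Add posts $d_1,\dots,d_t$ and applicants $b_1,\dots,b_t$, where $b_j$ lists only $d_j$. The $j$th choice of an applicant $x\in S$ is $q_j$ if $xq_j\in B$, and $d_j$ otherwise. Last-resort posts are omitted here.

Only $q_1,d_1,\dots,d_t$ can be matched at rank one. If all of them are, only $q_j$ is available at rank $j\ge2$. So no signature exceeds $(t+1,1,\dots,1)$. A matching with this signature covers all $2t$ applicants, so it consists of the edges $b_jd_j$ and a perfect matching of $B$. Conversely, every such union has this signature. Thus the rank-maximal matchings correspond bijectively to the perfect matchings of $B$.
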